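# Critical exponent of the piezoresistive anisotropy of granular metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how fast the piezoresistive anisotropy of a bond percolation model of granular metals vanishes at the threshold, $\chi\propto(p-p_c)^\lambda$. For bounded tunneling distances, a two-loop renormalization group calculation in $d=6-\epsilon$ dimensions gives $\lambda=1+\epsilon/70-50473\,\epsilon^2/9261000$. When the distances are so widely distributed that the conductivity exponent is nonuniversal, we obtain $\lambda=1$ to all orders in $\epsilon$. Below six dimensions $\lambda$ is therefore not universal, although it varies little. Extrapolation to $d=3$ gives $\lambda\simeq1.0$, well above the existing numerical estimates.

## I. Introduction

Conduction in a granular metal proceeds by tunneling between grains, so a small strain can change it appreciably. The change depends on whether the current is driven along the strain or across it. Grimaldi, Ryser and Strässler [1] studied this effect in a cubic network with a fraction $p$ of conducting bonds. From effective medium theory and Monte Carlo data they concluded that the relative difference $\chi$ between the two responses decreases with disorder and is zero at the percolation threshold $p_c$. They suggested using $\chi$ to locate the threshold, which requires the law by which it vanishes.

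Later work [2,3] found $\chi\propto\Delta^\lambda$, with $\Delta=p-p_c$, and identified $\lambda$ with Shklovskii's exponent for the anisotropy of the conductivity [4]. On the Bethe lattice $\lambda=1$ [3,5]. In finite dimensions there are estimates from approximate renormalization schemes and from simulations [2,3,6,7]. They range from $0.3\pm0.1$ to $0.7\pm0.1$ in $d=3$, and Ref. [3] obtained $0.87\pm0.02$ in $d=2$. That paper also argued that $\lambda$ stays universal when a broad distribution of bond conductances makes the conductivity exponent nonuniversal. We know of no systematic calculation of the corrections to the mean-field value.

Here we carry out this calculation. For bounded tunneling distances we find

$$\lambda=\lambda_0=1+\frac{\epsilon}{70}-\frac{50473}{9261000}\,\epsilon^2+O(\epsilon^3),\qquad \epsilon=6-d. \tag{1}$$

For bond conductances with $\mathrm{Prob}(g<x)=x^\kappa$ and $0<\kappa<1$ we find

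$$\lambda=\begin{cases}\min(\lambda_0,\kappa\phi), & \kappa>1/\phi,\\[2pt] 1, & \kappa<1/\phi,\end{cases} \tag{2}$$

where $\phi$ is the universal resistance exponent. The second line describes the nonuniversal regime and has no corrections at any order in $\epsilon$. These results are derived within renormalized field theory and the scaling laws that follow from it. They are not mathematical theorems about the lattice model.

The value 1 has a simple origin. An exceptionally large resistor matters only when it sits on a red (singly connected) bond, and there it acts as a missing bond. Straining such resistors thus amounts to changing the bond probability differently along different axes. The isotropic part of this change moves the threshold, and its effect is amplified by $1/\Delta$. The anisotropic part only rescales the axes and is not amplified. Deviations from $\lambda=1$ come from the multiply connected bonds.

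Section II introduces the model and its field theory. Section III derives Eq. (1), and Sec. IV treats broad distributions. The last section compares the results with simulations, and the Appendix contains the integrals.

## II. Field theory

Consider a hypercubic network in which each bond is present with probability $p$ and then has conductance $g=e^{-K}$. The tunneling exponents $K$ are independent and identically distributed. A strain with diagonal components $e_i$ replaces $K$ by $K(1+e_i)$ on the bonds parallel to axis $i$. To first order the conductivities change by

$$-\frac{\delta\sigma_i}{\sigma}=\Gamma_\parallel e_i+\Gamma_\perp\sum_{j\ne i}e_j,\qquad\text{and}\qquad \chi=\frac{\Gamma_\parallel-\Gamma_\perp}{\Gamma_\parallel}. \tag{3}$$

For the cantilever of Ref. [1], with Poisson ratio $\nu_P<1/2$, the gauge factors obey $\mathrm{GF_L}-\mathrm{GF_T}=\Gamma_\parallel-\Gamma_\perp$ and $\mathrm{GF_L}=\Gamma_\parallel-\Gamma_\perp\nu_P/(1-\nu_P)$. Near $p_c$ the anisotropy defined there is a constant multiple of (3).

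Following Stephen and Harris and Lubensky [8,9], we replicate the voltages $V$ a number $D\to0$ of times and average over the bonds. A bond along $i$ then couples the fields $\psi_\Lambda=e^{i\Lambda\cdot V}$ at its two ends with strength

$$B_i(\Lambda^2)=-\sum_{n\ge1}\frac1n\Big(\frac{-p}{1-p}\Big)^n\Big\langle e^{-\Lambda^2/(g_1+\dots+g_n)}\Big\rangle_i . \tag{4}$$

Here $\Lambda\neq0$ is a $D$-component replica current. The limit $B_i(0)=-\ln(1-p)$ does not depend on the strain.

The Gaussian part of the field theory is fixed by $\sum_iB_i\cos k_i$. Expanding it for small $k$ and $\Lambda$ gives the inverse propagator

$$\tau+k^2+W(\Lambda^2)+\tilde W(\Lambda^2)\,q(k),\qquad q(k)=\sum_i(e_i-\bar e)k_i^2 . \tag{5}$$

In this expression $\tau\propto-\Delta$, and $\bar e$ is the mean of the $e_i$. The function $W\propto B(0)-B(\Lambda^2)$ is evaluated at the isotropic strain $\bar e$, and $\tilde W\propto\partial W/\partial\bar e$. The interaction is $g_3\psi^3/6$. Other anisotropic terms contain more fields or gradients and are less relevant near $d=6$.

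Let $R_\xi$ be the resistance across a correlation length $\xi\propto\Delta^{-\nu}$. The important currents have $\Lambda^2\sim1/R_\xi$. An electric field enters through $k\to k+\Lambda\cdot E$, and $\sigma$ is the coefficient of $E^2$ in the free energy density, so that $\sigma\sim\xi^{2-d}/R_\xi$.

Suppose that $\tilde W$ contains a term $\Lambda^{2n}$ whose coupling has renormalization group eigenvalue $\zeta$ at fixed $\Lambda$. To first order in the strain, scaling and rotational symmetry give

$$\delta\sigma_i/\sigma\propto(e_i-\bar e)\,\xi^{\zeta}R_\xi^{-n}. \tag{6}$$

The amplitude in (6) does not vanish. With the mean-field order parameter $\psi_0(\Lambda^2)$, the $E^2$ term of the free energy is $\sum_\Lambda\psi_0^2\,[(\Lambda\cdot E)^2+\tilde Wq(\Lambda\cdot E)]$. For $D\to0$ its anisotropic part gives

$$\frac{\delta\sigma_i}{\sigma}=(e_i-\bar e)\,\frac{\int\tilde W\psi_0^2\,d\Lambda^2}{\int\psi_0^2\,d\Lambda^2}, \tag{7}$$

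and $\tilde W$ has a fixed sign at small $\Lambda$. It remains to calculate the eigenvalues.

## III. Bounded tunneling distances

For bounded $K$ the leading terms are $W=w\Lambda^2$ and $\tilde W=\tilde w\Lambda^2$. The resistance scales as $R_\xi\propto\Delta^{-\phi}$, and the isotropic response tends to a nonzero constant. Equation (6) therefore gives $\lambda_0=\phi-\nu\zeta$, where $\zeta$ is the eigenvalue of $\tilde w$.

We use the interpretation of Feynman graphs as resistor networks due to Stenull, Janssen and Oerding [10,11]. The constraint $\Lambda\ne0$ turns each propagator into a conducting line minus an insulating line, the latter having $\Lambda=0$. A self-energy graph becomes a sum over the sets $C$ of conducting lines that join its two external vertices. The sign $n_C$ of a term is $-1$ raised to the number of insulating lines.

Regard the Schwinger parameters $s_l$ as resistances and send a unit current through the graph. Let $R$ be its resistance and $M_l$ the current in line $l$ when all lines conduct. Let $R_C$ and $I_l$ be the same quantities when only $C$ conducts.

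The Gaussian loop integrals center the momentum of line $l$ at $M_lk$ and its replica current at $I_l\Lambda$. Momentum fluctuations do not contribute to $q$, which is traceless. Current fluctuations have a mean square proportional to $D$ and also drop out. To first order in $\tilde w$, an $L$-loop graph therefore contributes to the two-point vertex function $\Pi$ its symmetry factor times

$$-\frac{g_3^{2L}}{(4\pi)^{Ld/2}}\int\frac{\prod ds_l}{U^{d/2}}\,e^{-\tau\sum s_l-k^2R}\sum_Cn_C\,e^{-w\Lambda^2R_C}\big[1-\tilde w\Lambda^2q(k)F_C\big],\qquad F_C=\sum_{l\in C}s_lI_l^2M_l^2 . \tag{8}$$

Here $U$ is the determinant of the loop integration. The only new divergence has the form $\Lambda^2q(k)$. An insertion in a three-point function is convergent, because $q$ requires two powers of the external momenta.

The red lines can be summed in every graph. Put $T=\sum_Cn_C$ and fix a line $l$. Two sets that differ only by $l$ have opposite signs. They cancel in $T$ unless only the larger one joins the external vertices, that is, unless $l$ is red in it. Since $\sum_ls_lM_l^2=R$, we obtain

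$$\sum_{C:\ l\ \mathrm{red}}n_C=T,\qquad \sum_Cn_C\sum_{l\ \mathrm{red}}s_lM_l^2=TR. \tag{9}$$

Red lines have $I_l^2=1$, so their contribution to $\sum_Cn_CF_C$ is $TR$.

We now set $\tau=0$ and treat three quantities together: $\partial\Pi/\partial k^2$, the coefficient of $w\Lambda^2$, and the coefficient of $\tilde w\Lambda^2q$. They are given by the same integrals, with the respective insertions $F=TR$, $\sum n_CR_C$ and $\sum n_CF_C$. Up to two loops there are three graphs, each with symmetry factor $1/2$: the bubble, the nested bubble N and the bridge V. With $u_0=g_3^2\,\Gamma(1+\epsilon/2)k^{-\epsilon}/(4\pi)^{d/2}$,

$$\Pi_F=1+\frac{u_0}{\epsilon}J_1+\frac{u_0^2}{2\epsilon}(J_N+J_V), \tag{10}$$

where the integrals $J$ are defined in the Appendix.

We take the following results for ordinary percolation from Refs. [10,12]. At the renormalization point $k=\mu$, one has $u_0=u(1+7u/2\epsilon)+O(u^3)$. The fixed point and the correlation length exponent are

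$$u_*=\frac{2\epsilon}{7}+\frac{671\epsilon^2}{3087},\qquad \frac1\nu=2-\frac{5\epsilon}{21}-\frac{653\epsilon^2}{18522}.$$

Write $J_1=j_0+\epsilon j_1$ and $J_N+J_V=H_{-1}/\epsilon+H_0$. The minimal factor $Z_F$ that makes $Z_F\Pi_F$ finite is

$$\ln Z_F=-\frac{j_0u}{\epsilon}-u^2\left[\frac{7j_0+H_{-1}-j_0^2}{2\epsilon^2}+\frac{7j_1+H_0-2j_0j_1}{2\epsilon}\right].$$

Its logarithmic derivative with respect to $\mu$ is finite if $H_{-1}=j_0^2-7j_0/2$, and it is then equal to

$$\gamma_F=j_0u+(7j_1+H_0-2j_0j_1)u^2. \tag{11}$$

The Appendix gives the following values.

| Insertion | $J_1$ | $J_N$ | $J_V$ | $\gamma_F$ |
|---|---|---|---|---|
| $TR$ | $-\frac16-\frac{5\epsilon}{36}$ | $-\frac1{18\epsilon}-\frac{31}{216}$ | $\frac2{3\epsilon}+\frac43$ | $\gamma=-\frac u6+\frac{37u^2}{216}$ |
| $\sum n_CR_C$ | $-\frac56-\frac{31\epsilon}{36}$ | $\frac5{18\epsilon}+\frac{131}{216}$ | $\frac{10}{3\epsilon}+\frac{25}3$ | $\gamma_w=-\frac{5u}6+\frac{319u^2}{216}$ |
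| $\sum n_CF_C$ | $-\frac1{10}-\frac{47\epsilon}{600}$ | $-\frac1{25\epsilon}-\frac{19}{180}$ | $\frac2{5\epsilon}+\frac{961}{1200}$ | $\tilde\gamma=-\frac u{10}+\frac{2363u^2}{18000}$ |

All three rows satisfy the condition on $H_{-1}$. The first two rows provide a further check, since they reproduce the known two-loop functions [10]. In particular, $\phi=\nu(2-\gamma+\gamma_w)=1+\epsilon/42+4\epsilon^2/3087$.

The third row is new. It gives

$$\zeta=\tilde\gamma-\gamma=\frac{u_*}{15}-\frac{2161}{54000}u_*^2=\frac{2\epsilon}{105}+\frac{51973}{4630500}\epsilon^2, \tag{12}$$

and hence

$$\frac{\lambda_0}{\nu}=2+\gamma_w-\tilde\gamma=2-\frac{22\epsilon}{105}-\frac{8499}{171500}\epsilon^2. \tag{13}$$

Multiplication by $\nu$ yields Eq. (1).

In six dimensions the correction becomes a logarithm. The combination $\tilde w\tau/w$ flows with exponent $\tilde\gamma-\gamma_w+\gamma_\tau-\gamma=-u/10$, where $\gamma_\tau=-u$ is the one-loop function for $\tau$. The running coupling is $u\simeq2/(7\ln\xi)$, so $\chi\propto\Delta\,|\ln\Delta|^{-1/35}$.

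## IV. Broad distributions

An exponential distribution of tunneling distances gives $\mathrm{Prob}(g<x)=x^\kappa$. This is the model of Ref. [3], where $\kappa=1-\alpha$. For $0<\kappa<1$, Eq. (4) produces a nonanalytic term, and we use $W=w\Lambda^2+v\Lambda^{2\kappa}$ with $w,v\geq0$.

It is known [13,14] that $v$ renormalizes like $\tau$, and that $R_\xi\propto\Delta^{-\max(\phi,1/\kappa)}$. Transport is therefore nonuniversal for $\kappa<1/\phi$. The strain changes $\kappa$ to $\kappa/(1+e_i)$, so $\tilde W$ contains $\Lambda^2$, $\Lambda^{2\kappa}$ and $\Lambda^{2\kappa}\ln\Lambda^2$.

Consider first the term $\tilde v\Lambda^{2\kappa}q(k)$. On each line we write $e^{-sW}=\langle e^{-r\Lambda^2}\rangle$, where $r$ is $ws$ plus a one-sided stable random variable of scale $(vs)^{1/\kappa}$. At fixed $r_l$ the current integrals are again Gaussian, and a set $C$ contributes $\langle e^{-\Lambda^2R_C(r)}\rangle$. For the insertion we use

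$$\Lambda^{2\kappa}=\int_0^\infty dm(\rho)\,\big(1-e^{-\rho\Lambda^2}\big),\qquad dm=\frac{\kappa\,\rho^{-1-\kappa}\,d\rho}{\Gamma(1-\kappa)} .$$

An insertion on line $l$ then gives the factor

$$-\tilde v\,q(k)\,s_lM_l^2\,\Big\langle e^{-\Lambda^2R_C}\int dm(\rho)\,\big(1-e^{-\Lambda^2\delta_l(\rho)}\big)\Big\rangle, \tag{14}$$

where $\delta_l(\rho)$ is the increase of $R_C$ when $\rho$ is added to $r_l$.

If $l$ is red, then $\delta_l=\rho$ and the integral is exactly $\Lambda^{2\kappa}$. Otherwise some conducting path avoids $l$, so $\delta_l\le\min(\rho,\sum r)$. The integral is then bounded by a constant times

$$\min\Big\{\Lambda^{2\kappa},\ \Lambda^2\big(\textstyle\sum r\big)^{1-\kappa}\Big\}.$$

The average of this bound is $o(\Lambda^{2\kappa})$ as $\Lambda\to0$. It also vanishes as a positive power when all $s_l\to0$, so these lines produce no overall divergence.

Only the red lines remain, and Eq. (9) sums them. Graph by graph, the leading nonanalytic term proportional to $\tilde v$ is

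$$\tilde v\,\Lambda^{2\kappa}q(k)\,\frac{\partial\Pi}{\partial k^2}\bigg|_{\Lambda\to0}. \tag{15}$$

The field renormalization alone makes this finite. Hence **$\tilde v$ has eigenvalue zero to all orders**.

This is the anisotropic counterpart of Coniglio's relation for red bonds [15] and of the result of Ref. [14] for $v$. It says that the insertion has the scaling dimension of the stress tensor, a degeneracy familiar from logarithmic conformal field theory [16].

The argument allows the exponent of the insertion to differ from the one in $W$. We may therefore differentiate with respect to it, which gives the term with $\ln\Lambda^2$. By Eq. (6), the nonanalytic terms contribute an amount proportional to $R_\xi^{-\kappa}\ln R_\xi$ to $\Gamma_\parallel-\Gamma_\perp$.

For $\kappa>1/\phi$ this contribution is $\Delta^{\kappa\phi}|\ln\Delta|$. It competes with $\Delta^{\lambda_0}$, while $\Gamma_\parallel$ stays finite. This gives the first line of Eq. (2).

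For $\kappa<1/\phi$ the contribution is $\Delta|\ln\Delta|$. The competing $\tilde w$ term is now of order $\Delta^{1/\kappa-\nu\zeta_\kappa}$. Its eigenvalue $\zeta_\kappa$ differs from (12), because the currents $I_l$ are set by the random resistances. At fixed $\kappa<1$, however, $\zeta_\kappa=O(\epsilon)$, so this term is subleading to all orders.

The same conclusion holds for small $\epsilon$ up to the boundary $\kappa=1/\phi$. At one loop the only lines that are not red are those of the fully conducting bubble, for which $I_1+I_2=1$. With $\bar x=1-x$, and for any distribution of the $r_l$,

$$\zeta_\kappa=u_*\!\int_0^1\! dx\,x\bar x\,\langle\bar xI_1^2+xI_2^2\rangle\le u_*\!\int_0^1\! dx\,x\bar x\max(x,\bar x)=\frac{11}{96}u_* . \tag{16}$$

To first order, therefore, $\nu\zeta_\kappa\le11\epsilon/672<\epsilon/42=\phi-1<1/\kappa-1$.

The isotropic response follows by differentiating $\sigma\propto\Delta^{(d-2)\nu+1/\kappa}$ with respect to the strain, and it grows as $|\ln\Delta|$ [3]. Thus

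$$\Gamma_\parallel\propto|\ln\Delta|,\qquad\Gamma_\parallel-\Gamma_\perp\propto\Delta|\ln\Delta|,\qquad\chi\propto\Delta, \tag{17}$$

with relative corrections of order $1/|\ln\Delta|$. This is the second line of Eq. (2).

The competing term can also be bounded without expanding in $\epsilon$. It measures the effect of adding a small resistance to the bonds along one axis. No bond carries more than the total current, so $\zeta_\kappa$ cannot exceed the backbone dimension $D_B$. Equation (17) therefore applies at least when $1/\kappa>1+\nu D_B$, which is about 2.6 in $d=3$.

## V. Discussion and conclusions

Equations (1) and (2) turn the vanishing of the anisotropy found in Ref. [1] into explicit critical laws. They also show that the universality of $\lambda$ proposed in Ref. [3] is only approximate. Just below six dimensions, $\lambda$ falls from $1+\epsilon/70$ to exactly 1 as the distribution broadens. The difference is too small to have been seen in simulations.

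For bounded distances, direct summation of Eq. (1) and its $[1/1]$ Padé approximant give:

| $d$ | 5 | 4 | 3 |
|---|---|---|---|
| Direct sum | 1.009 | 1.007 | 0.994 |
| Padé | 1.010 | 1.016 | 1.020 |

The extrapolation to $d=3$ has no controlled error bar. As a guide, the two-loop series for $\phi$ gives 1.08 there, against about 1.13 from simulations. Our estimate is $\lambda_0\simeq1.0$.

This is well above the published three-dimensional values, and a slow crossover is a plausible reason. The effective medium formulas of Ref. [1] for equal bonds give $\chi\simeq1.15\,\Delta/(\Delta+0.10)$. The true exponent of this function is 1, but its logarithmic slope is only 0.4 to 0.7 for $0.05\le\Delta\le0.15$.

In two dimensions, the value 0.87 of Ref. [3] was found also in the nonuniversal regime, where Eq. (2) gives 1. Those simulations had $1/\kappa\le2.5$, below the range $1/\kappa>1+\nu D_B\simeq3.2$ in which we control the competing term. Their fits also omitted the inverse-logarithmic corrections to Eq. (17). We have not resolved this discrepancy, and simulations at smaller $\kappa$ would be a sharp test.

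For experiments, the results indicate that $\chi$ should extrapolate to zero almost linearly in the concentration, whatever the conductivity exponent of the material. For sufficiently broad distributions the leading law is exactly linear.

## Appendix

We write $\bar x=1-x$, and likewise for other variables. All rescaled variables run from 0 to 1. We give the details for the insertion $\sum n_CF_C$ and indicate the changes for the other two.

**Bubble.** Put $s_1=Sx$, $s_2=S\bar x$ and $F=Sf_1$. Integration over $S$ gives

$$J_1=\int dx\,(x\bar x)^{-\epsilon/2}f_1 .$$

Here $T=-1$, so the red lines contribute $-x\bar x$. The fully conducting bubble contributes $P(x)=x\bar x^4+\bar xx^4$. The sum is $f_1=-3x^2\bar x^2$, and

$$J_1=-3B(3-\tfrac\epsilon2,3-\tfrac\epsilon2)=-\frac1{10}-\frac{47\epsilon}{600}.$$

For the first two rows of the table, $f_1=-x\bar x$ and $f_1=x\bar x-1$.

**Nested bubble.** Line 1 is in parallel with a branch made of lines 2 and 3 in series with the bubble $(4,5)$. Let $y=s_4/(s_4+s_5)$ and $r=s_4s_5/(s_4+s_5)$. Put $s_1=S\bar x$, $s_2+s_3=Sx\bar z$, $r=Sxz$ and $F=Sf$. Then $U=(s_4+s_5)S$ and $R=Sx\bar x$, and integration over $S$ gives

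$$J_N=\int dx\,dy\,dz\;x^{-\epsilon/2}\bar x^{-\epsilon}(y\bar y)^{1-\epsilon/2}\,\bar z\,z^{-2+\epsilon/2}f. \tag{A1}$$

The power divergence at $z=0$ is defined by analytic continuation.

We group the sets $C$ by the lines that carry current, and write $h=y/\bar y$ and $Q=1+hxz$. In the second row below, the branch carries the current $\bar x/Q$.

| Lines carrying current | Weight | $F_C/S$ | $R_C/S$ |
|---|---|---|---|
| all | $+1$ | $P(x)-3y\bar yz\,x\bar x^4$ | $x\bar x$ |
| all but one bubble line | $-2$ | $x^2\bar x-\frac{2x^2\bar x^2}{Q}+\frac{x\bar x^3(1-\bar xyz)}{Q^2}$ | $\bar x-\frac{\bar x^2}{Q}$ |
| line 1 only | $+1$ | $x^2\bar x$ | $\bar x$ |
| the whole branch only | $-1$ | $x\bar x^2(1-3y\bar yz)$ | $x$ |
| the branch only, with one bubble line | $+2$ | $x\bar x^2(1-yz)$ | $x(1+hz)$ |

The weights add up to $T=1$, so $f=x\bar x$ for the insertion $TR$. For $\sum n_CF_C$, we have $f=f^{(0)}+zf^{(1)}-2z^2x^2X$, where

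$$f^{(0)}=3x^2\bar x^2,\qquad f^{(1)}=y(3\bar y-2)(x\bar x^2-x\bar x^4)-4h\,x^2\bar x^2(x-\bar x),$$

$$X=-\frac{2x^2\bar x^2h^2}{Q}+x\bar x^3h^2\Big(\frac2Q+\frac1{Q^2}\Big)+\bar x^4yh\Big(\frac1Q+\frac1{Q^2}\Big).$$

The $z$ integrals multiplying $f^{(0)}$ and $f^{(1)}$ are $-2/\epsilon-1$ and $2/\epsilon-1$. The $x$ and $y$ integrals are beta functions. To order $\epsilon$ they give

$$f^{(0)}:\quad \frac1{60}\Big(1+\frac{241\epsilon}{120}\Big),$$

$$f^{(1)}:\quad \Big(\frac1{20}+\frac{413\epsilon}{7200}\Big)\Big(-\frac1{15}-\frac{109\epsilon}{1800}\Big)-\frac{\epsilon}{270}=-\frac1{300}-\frac{19\epsilon}{1800}.$$

The remainder converges at $\epsilon=0$ and equals $-2Y$, with $Y=\int dx\,dy\,dz\,y\bar y\,\bar zx^2X$. Substitute $t=1-xz$ and $\bar x=\omega t$. Then $\bar zx^2\,dx\,dz=\bar\omega t^2\,d\omega\,dt$ and $Q=(1-yt)/\bar y$. Integration over $\omega$ gives

$$Y=\int dt\,dy\,y^3\left\{\frac{-\frac{t^4}6+\frac{3t^5}{10}-\frac{2t^6}{15}}{1-yt}+\frac{\bar y\big(\frac{t^5}{20}-\frac{t^6}{30}\big)}{(1-yt)^2}+\frac{t^6}{30}\Big[\frac{\bar y}{1-yt}+\frac{\bar y^2}{(1-yt)^2}\Big]\right\}.$$

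Expansion in $yt$ turns the three terms into telescoping series:

$$\sum_{m\ge4}\frac1m\Big[-\frac1{6(m+1)}+\frac3{10(m+2)}-\frac2{15(m+3)}\Big]=-\frac{17}{10800},$$

$$\sum_{m\ge4}\frac{m-3}{m(m+1)}\Big[\frac1{20(m+2)}-\frac1{30(m+3)}\Big]=\frac{17}{7200},$$

$$\sum_{m\ge4}\frac{3m-4}{30\,m(m+1)(m+2)(m+3)}=\frac7{5400}.$$

Thus $Y=1/480$, and

$$J_N=\Big(-\frac1{30\epsilon}-\frac{301}{3600}\Big)+\Big(-\frac1{150\epsilon}-\frac4{225}\Big)-\frac1{240}=-\frac1{25\epsilon}-\frac{19}{180}. \tag{A2}$$

**Bridge.** Lines 1 and 3 meet at the input, lines 2 and 4 meet at the output, and line 5 joins the midpoints of the paths $(1,2)$ and $(3,4)$. Here $T=2$. With $a+b+c=1$, put

$$s_1=\frac{\rho y}a,\quad s_3=\frac{\rho\bar y}a,\quad s_2=\frac{\rho z}b,\quad s_4=\frac{\rho\bar z}b,\quad s_5=\frac\rho c .$$

Then $U=\rho^2/abc$. Writing $\delta=z-y$, Kirchhoff's laws give

$$M_1=\bar y-a\delta,\quad M_3=y+a\delta,\quad M_2=\bar z+b\delta,\quad M_4=z-b\delta,\quad M_5=c\delta,$$

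and $\hat R=R/\rho=y\bar y/a+z\bar z/b+\delta^2$. With $F=\rho f$, integration over $\rho$ leaves

$$J_V=\int_{a+b\le1} da\,db\int dy\,dz\;c\,(abc)^{-\epsilon/2}\hat R^{-\epsilon}f. \tag{A3}$$

The poles come from $a\to0$ and $b\to0$, which contribute equally. The terms listed below show that $af\to2y\bar y-2P(y)=-2f_1(y)$ as $a\to0$. In this limit $\hat R\to y\bar y/a$. The singular part of (A3) is therefore

$$\frac4\epsilon\int db\,\bar b\,b^{-\epsilon/2}\int dy\,(y\bar y)^{-\epsilon}\,[-2f_1(y)]=\frac2{5\epsilon}+\frac{139}{150}. \tag{A4}$$

The rest can be evaluated at $\epsilon=0$. Let brackets denote the average over $y$ and $z$. A term $G/a$ in $\langle f\rangle$, with $G\to G_0$ as $a\to0$, contributes

$$\int da\,db\;c\,\frac{G-G_0}a-\frac{G_0}2 .$$

We need the moments $\langle\bar y\,y^{4-n}\delta^n\rangle=\frac1{30},-\frac1{120},\frac1{90},0,\frac1{30}$ for $n=0,\dots,4$. There are four contributions.

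(i) *Red lines.* They give $2\hat R$, which contributes $2(-\frac1{12}-\frac1{12}+\frac1{36})=-\frac5{18}$.

(ii) *All lines conducting*, with weight $+1$. Each of the four outer lines has
$$G=\langle\bar y(y+a\delta)^4\rangle=\frac1{30}-\frac a{30}+\frac{a^2}{15}+\frac{a^4}{30}$$
and contributes $-23/1200$. Line 5 contributes $\int da\,db\,c^4\langle\delta^4\rangle=1/450$. The total is $-67/900$.

(iii) *Line 5 insulating*, with weight $-1$. Here $I_3=y+\theta\delta$, with $\theta=a/(a+b)$. Each outer line has
$$G=\langle\bar y(y+a\delta)^2(y+\theta\delta)^2\rangle=\frac1{30}-\frac{a+\theta}{60}+\frac{a^2+4a\theta+\theta^2}{90}+\frac{a^2\theta^2}{30}.$$
In the variables $\theta$ and $a+b$ the integrand is a polynomial. Each line contributes $-29/1440$, for a total of $-29/360$.

(iv) *One outer line insulating*, with total weight $-4$. Take line 4 to be insulating, so that line 2 is red. With $\theta=a/(a+c)$, the currents are $I_3=|I_5|=y\bar\theta=1-I_1$. After the reflection $(y,z)\to(\bar y,\bar z)$ in line 1, lines 1 and 3 together have
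$$G=\big\langle\bar y\,[(y+\theta\bar y)^2+y^2\bar\theta^2]\,(y+a\delta)^2\big\rangle=\frac1{15}-\frac{a+\theta-a\theta}{30}+\frac{a^2}{45}+\frac{\theta^2}{20}+\frac{11a^2\theta^2}{180}.$$
They contribute $-569/14400$. Line 5 contributes $\int da\,db\,c^2\bar\theta^2\langle y^2\delta^2\rangle=11/3600$. The total is $-7/192$.

In all other sets $C$, every line that carries current is red. The finite rest is therefore

$$-\frac5{18}-\frac{67}{900}+\frac{29}{360}+\frac7{48}=-\frac{151}{1200}.$$

Adding (A4) gives

$$J_V=\frac2{5\epsilon}+\frac{961}{1200}. \tag{A5}$$

For the insertion $TR$, the rest is contribution (i) alone. For $\sum n_CR_C$, the four weighted contributions are $-1$, $-5/36$, $1/12$ and $0$. In both cases the singular part is the left side of (A4) with the corresponding $f_1$.
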